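\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\N}{\mathcal N}
\newcommand{\toP}{\overset{P}{\longrightarrow}}
\newcommand{\wh}{\widehat}

\title{A Coupling Proof of Model-free Bootstrap Validity\\ for the Mean of a Stationary Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof by coupling is given for the theorem of Wang and Politis on the validity of the model-free bootstrap for the sample mean. No strong approximation or empirical process theory is used. For the scheme with Gaussian innovations, the theorem is obtained under weaker assumptions. For the scheme that resamples residuals, the theorem is shown to be false at the tuning rates of the original proof. It is proved under corrected conditions, and the required growth of the threshold is sharp.
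\end{abstract}

\section{Introduction}

Any bootstrap for time series must carry the dependence of the data over to the resample. The block bootstrap of K\"unsch (1989) does so by keeping stretches of the data intact. The autoregressive (AR)-sieve and linear process bootstraps instead filter the data, resample the residuals, and reverse the filter; see B\"uhlmann (1997), McMurry and Politis (2010) and Kreiss et al.\ (2011).

The model-free approach of Politis (2015) allows the filter to be nonlinear. For a monotone transform of a Gaussian series, the data are converted to normal scores and then whitened; see also Das and Politis (2017). The whitened values are either resampled, which is the \emph{model-free} (MF) bootstrap, or replaced by fresh normal variates, which is the \emph{limit model-free} (LMF) bootstrap.

The asymptotic theory is due to Wang and Politis (2019), hereafter WP; all our references are to that arXiv version. Their central result, Theorem 4.6, states that both schemes consistently estimate the long-run variance and the distribution of the sample mean. Its proof combines two strong approximation theorems of Berkes et al.\ (2009, 2011), a tightness argument for the limit of the empirical process, and finite-dimensional convergence of the resample. It also asserts, without verification, that the resample inherits the moment and dependence properties of the data. We know of no other proof. The multivariate sequel, Wang and Politis (2021), uses the same tuning rates.

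Here we construct the bootstrap mean and a copy of the sample mean on one probability space, and show that the two roots are close in mean square. No central limit theorem is then needed in the bootstrap world. For LMF, a variance inequality lets us replace the quantile transform by a fixed smooth function, and the Poincar\'e inequality lets us change the covariance matrix. MF is then reduced to LMF, using the monotonicity of the quantile transform.

For LMF this gives the whole of WP's theorem under weaker assumptions. For MF the statement has to be corrected. WP ask for appropriate rates of the tuning parameters, but at the rates specified in their proof the bootstrap variance can diverge and the bootstrap distribution can be inconsistent. We give a counterexample, and we prove the MF theorem under explicit rates that can be met for every moment order $p>2$. For the kernel estimator we also need more moments of the kernel, and a second counterexample shows why. WP's results on other statistics and on prediction are not treated.

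Several ingredients are borrowed. Proving bootstrap validity in the Mallows metric goes back to Bickel and Freedman (1981). Lemma \ref{lm:var} is known; see Guo and Zhang (2019). Using such a bound to pass to a regular function is the customary first step in proofs of the theorem of Breuer and Major (1983). Baxter's inequality is a standard tool for the AR-sieve bootstrap.

Section 2 describes the algorithm. Section 3 lists the assumptions and the published results that we use. Section 4 establishes validity, and Section 5 gives the counterexamples. The longer proofs are collected in the Appendix.

\section{Model-free bootstrap algorithm}

\subsection{Notation and estimators}

Let $\Phi$ and $\phi$ be the standard normal distribution function (CDF) and density. The data are $Y_t=H(Z_t)$, $1\le t\le n$, where $H$ is strictly increasing and $\{Z_t\}$ is a stationary Gaussian series with $\N(0,1)$ marginals. Thus $H=F^{-1}\circ\Phi$, where $F$ is the CDF of $Y_0$. Write $\sigma(k)=EZ_0Z_k$, and let $\Sigma_n$ be the covariance matrix of $Z=(Z_1,\dots,Z_n)'$.

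For a CDF $K$ and a bandwidth $h$, put
\[
\wh F(y)=\frac1n\sum_{t=1}^nK\Big(\frac{y-Y_t}{h}\Big),\qquad \wh H=\wh F^{-1}\circ\Phi .
\]
By convention, $h=0$ means that $\wh F$ is the empirical CDF $\bar F$. With $T_c(x)=\max\{-c,\min\{x,c\}\}$, the thresholded normal scores and their autocovariances are
\[
\wh Z_t=T_c\big(\Phi^{-1}(\wh F(Y_t))\big),\qquad
\wh\sigma(k)=\frac1n\sum_{t=1}^{n-|k|}\wh Z_t\wh Z_{t+|k|}.
\]
The taper $\kappa$ is even, bounded by $1$ in modulus, equal to $1$ on $[-1,1]$, and zero outside $[-c_\kappa,c_\kappa]$. Let $\wh\Sigma_n$ be the Toeplitz matrix with $\kappa(k/l)\wh\sigma(k)$ on its $k$th diagonal. Let $L$ and $\wh L$ be the lower triangular Cholesky factors of $\Sigma_n$ and $\wh\Sigma_n$. In all our results $\wh\Sigma_n$ is positive definite with probability tending to one, and we work on that event. Both $\wh\Sigma_n$ and $\wh L$ vanish beyond the diagonal $m=\lfloor c_\kappa l\rfloor$.

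For a matrix, $\|\cdot\|_{op}$ is the operator norm and $\|\cdot\|_\infty$ is the largest absolute row sum. For a function, $\|\cdot\|_p$ is the norm of $L^p(\Phi)$. Constants $C$ do not depend on $n,t,l,c,h$. A star denotes conditioning on the data.

\subsection{The bootstrap for the mean}

\noindent\textbf{Algorithm 1.}
\begin{enumerate}\itshape
\item Compute the residuals $\wh\xi=\wh L^{-1}\wh Z$.
\item Draw $\xi_1^*,\dots,\xi_n^*$ independently, from $\N(0,1)$ (LMF) or uniformly from $\wh\xi_1,\dots,\wh\xi_n$ (MF).
\item Put $Z^*=\wh L\xi^*$ and $Y_t^*=\wh H(Z_t^*)$.
\end{enumerate}

For a function $g$ and a random vector $X$, write
\[
S(g,X)=n^{-1/2}\sum_{t=1}^n\{g(X_t)-Eg(X_t)\}.
\]
The real-world root is $S_n=S(H,Z)=\sqrt n(\bar Y_n-EY_0)$. The bootstrap root is $S_n^*=S(\wh H,Z^*)=\sqrt n(\bar Y_n^*-E^*\bar Y_n^*)$. The resample is $m$-dependent, and the two long-run variances are
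\[
\sigma_\infty^2=\sum_{k\in\mathbb Z}\Cov(Y_0,Y_k),\qquad
(\sigma_\infty^*)^2=\sum_{|k|\le m}\frac1{n-|k|}\sum_{t=1}^{n-|k|}\Cov^*(Y_t^*,Y_{t+|k|}^*).
\]
Averaging over $t$ is needed only for MF, whose resample is not exactly stationary. The conclusion of WP's theorem is
\begin{equation}\label{eq:valid}
(\sigma_\infty^*)^2\toP\sigma_\infty^2
\qquad\text{and}\qquad
\sup_{x\in\mathbb R}\big|P^*(S_n^*\le x)-P(S_n\le x)\big|\toP0 .
\end{equation}

\section{Assumptions and preliminary results}

\subsection{Assumptions}

\begin{assumption}[both schemes]\quad

(B1) $E|Y_0|^p<\infty$ for some $p>2$, and $|\sigma(k)|\le C(1+|k|)^{-A}$ for some $A>1$. The spectral density of $\{Z_t\}$ is bounded away from zero.

(B2) $l\to\infty$ and $l=o(\sqrt n)$. If $h>0$, then $h\to0$ and $K$ has a symmetric density with finite $p$th moment.
\end{assumption}

By (B1), the eigenvalues of all the $\Sigma_n$ lie in a fixed interval $[\lambda,\Lambda]\subset(0,\infty)$.

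\begin{assumption}[LMF only]\quad

(B3) $\|\wh\Sigma_n-\Sigma_n\|_{op}\toP0$.
\end{assumption}

\begin{assumption}[MF only]\quad

(B4) $1\le c\le\sqrt{2\log n}$. If $h>0$, then $F''$ is bounded.

(B5) $l^2e^{-c^2/2}+l^4\big(n^{-1}+h^4e^{c^2/2}\big)=O(n^{-2/p-\epsilon})$ for some $\epsilon>0$.

(B6) $c\,l\,b_l\to0$, where $b_l=\sum_k|1-\kappa(k/l)|\,|\sigma(k)|$ is the tapering bias.

(B7) If $h>0$, then $K$ has moments of all orders.
\end{assumption}

For comparison, we recall the parts of WP's assumptions (A1)--(A9) that matter here. They take $Y_t=f(W_t)\in L^p$, where $f$ is continuously differentiable and $\{W_t\}$ is stationary Gaussian with spectral density bounded away from zero. The density of $F$ is positive and continuous. Either $\{W_t\}$ can be approximated in $L^p$ by $j$-dependent series with error $O(j^{-A})$, or $\{Y_t\}$ can be and $\inf|f'|>0$. They need $A>1$ throughout, and $A>4$ in their Lemma 4.2. For the kernel estimator, $F''$ is bounded, $K$ is as in (B2), and $h=o(n^{-1/4})$. Their (A9) says that $\wh L-L$ and $\wh L^{-1}-L^{-1}$ are $o_p(1)$ in operator norm. Finally, the rates specified in the proof of their Theorem 4.4 are $l,c\to\infty$ and
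\begin{equation}\label{eq:WP}
l=o(n^{1-2/p}),\qquad l\,c\,e^{c^2/2}=o(\sqrt n),\qquad l\,c^{1/2}e^{-c^2/4}\to0 .
\end{equation}

\begin{lemma}\label{lm:WP}
WP's assumptions imply (B1)--(B4).
\end{lemma}

\begin{proof}
If $f'(w)=0$, then $P(|Y_0-f(w)|\le\delta)/\delta\to\infty$ as $\delta\to0$, which a continuous density excludes. So $f$ is strictly monotone, and $Z_t$ is $\pm W_t$ standardized. If $\inf|f'|>0$, then $f^{-1}$ is Lipschitz, so $\{W_t\}$ is approximable in both cases. Taking $j=k-1$ gives $\sigma(k)=O(k^{-A})$, and (B1) follows. Condition (B3) follows from (A9), because $\wh\Sigma_n-\Sigma_n=(\wh L-L)\wh L'+L(\wh L-L)'$. The rest is immediate from \eqref{eq:WP}.
\end{proof}

\subsection{Preliminary results}

Let $d_r$ be the Mallows distance of order $r\ge1$, that is, the least $L^r$ distance between random variables with two given laws. We use the following published results.

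\begin{theorem}[Bickel and Freedman (1981), Section 8]\label{th:BF}
For CDFs with finite $r$th moments, $d_r(F_1,F_2)=\|F_1^{-1}\circ\Phi-F_2^{-1}\circ\Phi\|_r$. Convergence in $d_r$ is equivalent to weak convergence together with convergence of the $r$th absolute moment.
\end{theorem}

\begin{theorem}[Breuer and Major (1983)]\label{th:BM}
If $\sum_k|\sigma(k)|<\infty$ and $H\in L^2(\Phi)$, then the series defining $\sigma^2_\infty$ converges absolutely, $\Var S_n\to\sigma_\infty^2$, and $S_n$ converges in law to $\N(0,\sigma_\infty^2)$.
\end{theorem}

We also use the Gaussian Poincar\'e inequality: $\Var u(\zeta)\le E|\nabla u(\zeta)|^2$ for $\zeta\sim\N(0,I_n)$ and smooth Lipschitz $u$. The next two results are needed only for MF.

\begin{theorem}[Baxter (1963)]\label{th:Bax}
If $\sum_k|\sigma(k)|<\infty$ and the spectral density is strictly positive, then $\sup_t\|\Sigma_t^{-1}\|_\infty<\infty$.
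\end{theorem}

\begin{theorem}[Bobkov and Ledoux (2019), Corollary 6.14]\label{th:BL}
The empirical CDF $\Phi_n$ of $n\ge3$ independent $\N(0,1)$ variables satisfies $E\,d_2(\Phi_n,\Phi)^2\le Cn^{-1}\log\log n$.
\end{theorem}

The last result is needed only for the first counterexample.

\begin{theorem}[Chen and Shao (2004), Theorem 2.6]\label{th:CS}
If $X_1,\dots,X_n$ are centered and $m$-dependent, and their sum has variance $1$, then the CDF of the sum is uniformly within $75(10m+1)^2\sum_tE|X_t|^3$ of $\Phi$.
\end{theorem}

\section{Model-free bootstrap validity for the mean}

\subsection{Validity of the limit model-free bootstrap}

\begin{lemma}\label{lm:var}
Let $X$ be a Gaussian vector whose correlation matrix $R$ has eigenvalues in $[a,b]$. For square integrable $g_t(X_t)$,
\[
a\sum_t\Var g_t(X_t)\le\Var\sum_tg_t(X_t)\le b\sum_t\Var g_t(X_t).
\]
\end{lemma}

\begin{proof}
Standardize the $X_t$, and let $x_{kt}$ be the coefficient of the $k$th orthonormal Hermite polynomial in $g_t$. Then $\sum_t\Var g_t(X_t)=\sum_{k\ge1}|x_k|^2$ and $\Var\sum_tg_t(X_t)=\sum_{k\ge1}x_k'R^{\circ k}x_k$, where $R^{\circ k}$ is the entrywise power. Multiply $aI\preceq R\preceq bI$ entrywise by the correlation matrix $R^{\circ(k-1)}$. Schur's product theorem gives $aI\preceq R^{\circ k}\preceq bI$.
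\end{proof}

In particular, $\sigma_\infty^2\ge\lambda\Var Y_0>0$.

We record one consequence of $p>2$. Put $\omega(x)=\exp\{(p-2)x^2/(4p)\}$, and let $\phi_\nu$ be the $\N(0,\nu)$ density. For all $\nu$ in a fixed neighborhood of $1$,
\begin{equation}\label{eq:holder}
\phi_\nu(x)+\sup_{|s|\le1}|\phi_\nu'(x+s)|\le C\omega(x)\phi(x),
\qquad
\int g^2\omega\,d\Phi\le C\|g\|_p^2 .
\end{equation}
The second bound is H\"older's inequality, since $\omega^{p/(p-2)}=e^{x^2/4}$ is $\Phi$-integrable.

\begin{lemma}\label{lm:gauss}
Assume (B1). Let $G_n$ be functions and $\Gamma_n$ covariance matrices with $\|G_n-H\|_p\to0$ and $\|\Gamma_n-\Sigma_n\|_{op}\to0$. If $X\sim\N(0,\Gamma_n)$, then $d_2\big(S(G_n,X),\N(0,\sigma_\infty^2)\big)\to0$.
\end{lemma}

\begin{proof}
Let $B$ and $B_0$ be the symmetric square roots of $\Gamma_n$ and $\Sigma_n$. The square root is operator monotone, so $\|B-B_0\|_{op}\le\|\Gamma_n-\Sigma_n\|_{op}^{1/2}\to0$. Take $\zeta\sim\N(0,I_n)$ and a smooth, compactly supported function $\psi$. Then
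\[
S(G_n,B\zeta)-S(H,B_0\zeta)=S(G_n-\psi,B\zeta)+\{S(\psi,B\zeta)-S(\psi,B_0\zeta)\}+S(\psi-H,B_0\zeta).
\]
For large $n$, Lemma \ref{lm:var} and \eqref{eq:holder} bound the standard deviations of the outer terms by $C\|G_n-\psi\|_p$ and $C\|\psi-H\|_p$, with $C$ independent of $\psi$. With $\psi'$ acting coordinatewise, the gradient of the middle term in $\zeta$ is
\[
n^{-1/2}\big[(B-B_0)\psi'(B\zeta)+B_0\{\psi'(B\zeta)-\psi'(B_0\zeta)\}\big].
\]
Its length is at most $\|B-B_0\|_{op}\big(\sup|\psi'|+\sqrt\Lambda\,\sup|\psi''|\,|\zeta|/\sqrt n\big)$. By the Poincar\'e inequality, the middle term tends to zero in mean square.

Since $S(H,B_0\zeta)$ has the law of $S_n$, we get $\limsup_n d_2(S(G_n,X),S_n)\le C\|H-\psi\|_p$. The right side can be made arbitrarily small. Theorems \ref{th:BF} and \ref{th:BM} finish the proof.
\end{proof}

\begin{theorem}\label{th:LMF}
Under (B1)--(B3), and hence under WP's assumptions, the LMF bootstrap satisfies \eqref{eq:valid}. Moreover,
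\begin{equation}\label{eq:d2}
d_2\big(S_n^*,\N(0,\sigma_\infty^2)\big)\toP0\qquad\text{and}\qquad\max_tE^*(Y_t^*)^2=O_p(1).
\end{equation}
\end{theorem}

\begin{proof}
A stationary Gaussian series with $\sigma(k)\to0$ is ergodic. The ergodic theorem and Theorem \ref{th:BF} therefore give $d_p(\bar F,F)\to0$ almost surely. Also $d_p(\wh F,\bar F)\le Ch$, because $\wh F$ is the convolution of $\bar F$ with $K(\cdot/h)$. Hence
\begin{equation}\label{eq:H}
\|\wh H-H\|_p=d_p(\wh F,F)\to0\quad\text{almost surely}.
\end{equation}
Every subsequence has a further subsequence along which (B3) holds almost surely. Along it, apply Lemma \ref{lm:gauss} conditionally, with $G_n=\wh H$ and $\Gamma_n=\wh\Sigma_n$. This proves the first part of \eqref{eq:d2}. The second part follows from \eqref{eq:holder}.

Now \eqref{eq:d2} implies \eqref{eq:valid}. Indeed, it gives $\Var^*S_n^*\toP\sigma_\infty^2$, while
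\begin{equation}\label{eq:lrv}
\big|(\sigma_\infty^*)^2-\Var^*S_n^*\big|\le\frac{(2m+1)m}{n}\max_tE^*(Y_t^*)^2=o_p(1).
\end{equation}
Both roots have the same continuous limit law, so P\'olya's theorem gives the second part of \eqref{eq:valid}.
\end{proof}

\subsection{Validity of the model-free bootstrap}

We shall couple $Z^*$ with an LMF sample. By $m$-dependence, it is enough to make each coordinate of the two resamples agree up to a mean square error $o_p(1/l)$. Put
\[
\alpha=e^{-c^2/2},\qquad\beta^2=(\log n)^4\big(n^{-1}+h^4e^{c^2/2}\big),\qquad
\Delta=\sum_{k\in\mathbb Z}|\kappa(k/l)\wh\sigma(k)-\sigma(k)|.
\]
Split the error of the normal scores as $\wh Z-Z=v+w$, where $v_t=\wh Z_t-T_c(Z_t)$ and $w_t=T_c(Z_t)-Z_t$.

\begin{lemma}\label{lm:scores}
Under (B1), (B2) and (B4), $Ev_t^2\le C\beta^2$, $E|w_t|\le\alpha$, and
\[
|\Delta-b_l|=O_p\big(l(\alpha+\beta)\sqrt{\log n}\big).
\]
\end{lemma}
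\begin{proof}
See Appendix.
\end{proof}

\begin{lemma}\label{lm:chol}
Under (B1), $\|L\|_\infty+\|L^{-1}\|_\infty\le C$. If $\Delta$ is below a fixed positive constant, then $\wh\Sigma_n$ has eigenvalues in $[\lambda/2,2\Lambda]$, and $\|\wh L-L\|_\infty+\|\wh L^{-1}-L^{-1}\|_\infty\le C\Delta$.
\end{lemma}
\begin{proof}
See Appendix.
\end{proof}

The next lemma is where monotonicity replaces smoothness.

\begin{lemma}\label{lm:shift}
Let $G\in L^p(\Phi)$ be nondecreasing, let $X\sim\N(0,\nu)$ with $\nu$ as in \eqref{eq:holder}, and let $0<\delta\le1$. Then $E\{G(X+\delta)-G(X-\delta)\}^2\le C\delta\|G\|_p^2$.
\end{lemma}

\begin{proof}
For $a\le b$ we have $(b-a)^2\le2(b|b|-a|a|)$. So the expectation is at most
\[
2\int G(x)|G(x)|\,\{\phi_\nu(x-\delta)-\phi_\nu(x+\delta)\}\,dx,
\]
and \eqref{eq:holder} applies.
\end{proof}

\begin{theorem}\label{th:MF}
Under (B1), (B2) and (B4)--(B7), the MF bootstrap satisfies \eqref{eq:valid} and \eqref{eq:d2}.
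\end{theorem}
\begin{proof}
See Appendix.
\end{proof}

\begin{remark}
(a) The rates can be met for every $p>2$ once $A>2$. Take $c=\Phi^{-1}(1-1/n)$, $h\le n^{-1/2}$, and $l=n^a$ with $0<a<(p-2)/(4p)$. This threshold is the one that WP suggest for practical use with $\bar F$.

(b) Under \eqref{eq:WP} and $h=o(n^{-1/4})$, the second term of (B5) is at most
\[
2l^4e^{c^2/2}/n=2\,l^2e^{-c^2/2}\,\big(le^{c^2/2}/\sqrt n\big)^2=o(l^2e^{-c^2/2}).
\]
So, within WP's range, (B5) only strengthens the last condition of \eqref{eq:WP} to $l\,n^{1/p}e^{-c^2/4}=O(n^{-\epsilon/2})$.

(c) Let $A>4$. Since $b_l=O(l^{1-A})$, (B6) holds whenever $l\ge(\log n)^{1/4}$. For smaller $l$ it follows from (B5) and the condition $(\log n)^2\|\wh\Sigma_n-\Sigma_n\|_{op}\toP0$ by which WP obtain (A9). Indeed, splitting the sum at $|k|=\log n$ then gives $\Delta=o_p(1/\log n)$, so $b_l=o(1/\log n)$ by Lemma \ref{lm:scores}.
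\end{remark}

\section{Failure of the model-free bootstrap}

Two conditions have been added to those used by WP: the factor $n^{1/p}$ in Remark 1(b), and (B7). Neither can simply be deleted. Thresholding leaves isolated errors in the scores, and whitening can magnify them into large residuals. Resampling separates such a residual from the neighbors that would cancel it when the filter is reversed. The resample then reaches the extreme quantiles of $\wh F$ far too often.

\begin{theorem}\label{th:counter}
Let $p>2$, $c^2=2\theta\log n$, $l\to\infty$ and $l=o(\log n)$. Consider the MF bootstrap.
\begin{enumerate}
\item Let $0<\theta<2/p$ and $\wh F=\bar F$. There is a $2$-dependent series satisfying (A1)--(A9) of WP, with this $p$ and every $A$, for which
\[
(\sigma_\infty^*)^2\toP\infty\qquad\text{and}\qquad\sup_x\big|P^*(S_n^*\le x)-P(S_n\le x)\big|\toP\tfrac12 .
\]
\item Let $0<\theta<1$ and $h=n^{-1/2}$. Let $K$ be as in (B2), with $1-K(x)\ge x^{-s}$ for some $s$ and all large $x$. There is a $2$-dependent Gaussian series satisfying (B1) for which $\Var^*S_n^*\toP\infty$.
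\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix.
\end{proof}

\begin{remark}
The rates \eqref{eq:WP} hold here whenever $\theta<1/2$, so part 1 refutes the MF theorem at those rates. It also shows that the threshold in (B5) is sharp. With $\wh F=\bar F$, $l=\lfloor\sqrt{\log n}\rfloor$ and $A>3$, Theorem \ref{th:MF} gives validity for $2/p<\theta\le1$, while validity can fail for every $\theta<2/p$. In part 2 with $\theta>2/p$, every hypothesis of Theorem \ref{th:MF} holds except (B7). These are worst-case statements. We do not claim that (B5)--(B7) are necessary for each individual series.
\end{remark}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Baxter, G. (1963). A norm inequality for a ``finite-section'' Wiener--Hopf equation. \emph{Illinois J. Math.} 7, 97--103.

Berkes, I., H\"ormann, S. and Schauer, J. (2009). Asymptotic results for the empirical process of stationary sequences. \emph{Stochastic Process. Appl.} 119, 1298--1324.

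Berkes, I., H\"ormann, S. and Schauer, J. (2011). Split invariance principles for stationary processes. \emph{Ann. Probab.} 39, 2441--2473.

Bickel, P. J. and Freedman, D. A. (1981). Some asymptotic theory for the bootstrap. \emph{Ann. Statist.} 9, 1196--1217.

Bobkov, S. and Ledoux, M. (2019). One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.} 261.

Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13, 425--441.

B\"uhlmann, P. (1997). Sieve bootstrap for time series. \emph{Bernoulli} 3, 123--148.

Chen, L. H. Y. and Shao, Q.-M. (2004). Normal approximation under local dependence. \emph{Ann. Probab.} 32, 1985--2028.

Das, S. and Politis, D. N. (2017). Predictive inference for locally stationary time series with an application to climate data. arXiv:1712.02383.

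Guo, Z. and Zhang, C.-H. (2019). Extreme eigenvalues of nonlinear correlation matrices with applications to additive models. arXiv:1904.12897.

Kreiss, J.-P., Paparoditis, E. and Politis, D. N. (2011). On the range of validity of the autoregressive sieve bootstrap. \emph{Ann. Statist.} 39, 2103--2130.

K\"unsch, H. R. (1989). The jackknife and the bootstrap for general stationary observations. \emph{Ann. Statist.} 17, 1217--1241.

McMurry, T. L. and Politis, D. N. (2010). Banded and tapered estimates for autocovariance matrices and the linear process bootstrap. \emph{J. Time Series Anal.} 31, 471--482.

Politis, D. N. (2015). \emph{Model-Free Prediction and Regression}. Springer, New York.

Wang, Y. and Politis, D. N. (2019). Model-free bootstrap for a general class of stationary time series. arXiv:1912.13185.

Wang, Y. and Politis, D. N. (2021). Model-free bootstrap prediction regions for multivariate time series. arXiv:2112.08671.
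\par\endgroup

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lm:scores}]
First, $E|w_t|=2\int_c^\infty(z-c)\phi(z)\,dz\le2\phi(c)\le\alpha$.

To bound $v_t$, condition on $Z_t=z$. Then $\wh F(Y_t)=n^{-1}\sum_sg(Z_s)$, where $g(x)=K((H(z)-H(x))/h)$, or $g(x)=I\{x\le z\}$ if $h=0$. In both cases $0\le g\le1$. Since $K$ is symmetric and $F''$ is bounded,
\[
\int g\,d\Phi=\int F(H(z)-hx)\,dK(x)=\Phi(z)+O(h^2)
\]
uniformly in $z$. The conditional law of $Z_s$ is $\N(rz,1-r^2)$ with $r=\sigma(s-t)$. Its total variation distance from $\N(0,1)$ is at most $C|r|(1+|z|)$, by Pinsker's inequality if $|r|\le1/2$ and trivially otherwise. So the conditional means $\mu_s$ of $g(Z_s)$ satisfy
\[
\frac1n\sum_s|\mu_s-\Phi(z)|\le C\Big(h^2+\frac{1+|z|}{n}\Big).
\]
The conditional variance of $g(Z_s)$ is at most $\mu_s(1-\mu_s)\le C\phi(z)+|\mu_s-\Phi(z)|$. The conditional covariance matrix of $(Z_s)_{s\ne t}$ is the inverse of a principal submatrix of $\Sigma_n^{-1}$, so its eigenvalues lie in $[\lambda,\Lambda]$. Lemma \ref{lm:var} therefore applies with $b=\Lambda/\lambda$, and gives
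\begin{equation}\label{eq:cond}
E\big[\{\wh F(Y_t)-\Phi(z)\}^2\,\big|\,Z_t=z\big]\le C\Big(\frac{\phi(z)}n+\frac{1+z^2}{n^2}+h^4\Big).
\end{equation}

Put $y=T_c(z)$. On $[-c,c]$ we have $|(\log\phi)'|\le c$, so $\phi\ge\phi(y)/e$ there within distance $1/c$ of $y$. Since $|v_t|\le2c$,
\[
|\wh F(Y_t)-\Phi(z)|\ge|\Phi(\wh Z_t)-\Phi(y)|\ge\frac{\phi(y)}e\min\{|v_t|,1/c\}\ge\frac{\phi(y)\,|v_t|}{2ec^2}.
\]
Insert this in \eqref{eq:cond} and integrate over $z$, using
\[
\int\frac{\phi(z)^2}{\phi(T_c(z))^2}\,dz\le Cc,\qquad
\int\frac{(1+z^2)\phi(z)}{\phi(T_c(z))^2}\,dz\le Cc^3e^{c^2/2}.
\]
As $e^{c^2/2}\le n$, the result is $Ev_t^2\le Cc^7(n^{-1}+h^4e^{c^2/2})\le C\beta^2$.

Finally, let $\tilde\sigma(k)$ be defined like $\wh\sigma(k)$, with $Z$ in place of $\wh Z$. Isserlis' formula and (B1) give $E|\tilde\sigma(k)-\sigma(k)|\le Cn^{-1/2}$. Also
\[
\max_k|\wh\sigma(k)-\tilde\sigma(k)|\le\big(c+\max_t|Z_t|\big)\,\frac1n\sum_t|v_t+w_t|=O_p\big((\alpha+\beta)\sqrt{\log n}\big).
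\]
The last claim follows from $|\Delta-b_l|\le\sum_{|k|\le m}|\wh\sigma(k)-\sigma(k)|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:chol}]
Since $L$ is triangular,
\begin{equation}\label{eq:row}
(L^{-1})_{tj}=(\Sigma_t^{-1})_{tj}\big/\sqrt{(\Sigma_t^{-1})_{tt}}\qquad(j\le t),
\end{equation}
and $(\Sigma_t^{-1})_{tt}\in[1/\Lambda,1/\lambda]$. Theorem \ref{th:Bax} thus gives $\|L^{-1}\|_\infty\le C$. From $L=\Sigma_n(L^{-1})'$ we get, for $s\le t$,
\[
|L_{ts}|=\Big|\sum_{j\le s}\sigma(t-j)(L^{-1})_{sj}\Big|\le C(1+t-s)^{-A},
\]
so $\|L\|_\infty\le C$.

Let $\wh\Sigma_t$ be the leading $t\times t$ block of $\wh\Sigma_n$. Then $\|\wh\Sigma_t-\Sigma_t\|_{op}\le\|\wh\Sigma_t-\Sigma_t\|_\infty\le\Delta$, which gives the claim about eigenvalues. For small $\Delta$, a Neumann series gives $\|\wh\Sigma_t^{-1}-\Sigma_t^{-1}\|_\infty\le C\Delta$ for all $t$. Formula \eqref{eq:row}, applied to both matrices, yields $\|\wh L^{-1}-L^{-1}\|_\infty\le C\Delta$. A second Neumann series yields $\|\wh L-L\|_\infty\le C\Delta$.
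\end{proof}

\begin{proof}[Proof of Theorem \ref{th:MF}]
Put $\eta=(c\,l\,b_l)^{1/2}+1/\log n$ and $\delta=\eta/l$. By (B5), (B6) and Lemma \ref{lm:scores}, $\eta\to0$ and $c\Delta=o_p(\delta)$. In particular (B3) holds, and Lemma \ref{lm:chol} applies with probability tending to one.

\emph{Step 1: truncation.} We have $|Z_t^*|\le\|\wh L\|_\infty\|\wh L^{-1}\|_\infty c\le C\sqrt{\log n}$, so $n^{-C}\le\Phi(Z_t^*)\le1-n^{-C}$. If $h>0$, then (B7) and Markov's inequality give $|K^{-1}(\Phi(Z_t^*))|\le Cn^{1/p}$. Moreover,
\begin{equation}\label{eq:quant}
|\wh F^{-1}(u)-hK^{-1}(u)|\le\max_t|Y_t|=o_p(n^{1/p}),
\end{equation}
where the term $hK^{-1}(u)$ is absent if $h=0$. So, with probability tending to one, every possible $Y_t^*$ lies in $[-n^{1/p},n^{1/p}]$. Then $Y_t^*=G(Z_t^*)$ for the nondecreasing function $G=T_{n^{1/p}}\circ\wh H$. By \eqref{eq:H}, $\|G-H\|_p\to0$ almost surely.

\emph{Step 2: coupling.} The entries of $\xi=L^{-1}Z$ are independent $\N(0,1)$, and
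\begin{equation}\label{eq:resid}
\wh\xi-\xi=(\wh L^{-1}-L^{-1})\wh Z+L^{-1}v+L^{-1}w .
\end{equation}
By Lemmas \ref{lm:scores} and \ref{lm:chol}, the entries of the three terms are bounded respectively by $Cc\Delta$, by $C\beta$ in $L^2$, and by $C\alpha$ in $L^1$.

Take $\zeta\sim\N(0,I_n)$ independent of the data. Let $I_j$ be the index of the $\lceil n\Phi(\zeta_j)\rceil$th smallest entry of $\xi$. Given the data, the $I_j$ are independent and uniform, so we may take $\xi_j^*=\wh\xi_{I_j}$. By Theorems \ref{th:BF} and \ref{th:BL}, $E^*(\xi_{I_j}-\zeta_j)^2=O_p(\beta^2)$.

Let $X=\wh L\zeta$. Since $\|\wh L\|_\infty\le C$, the triangle inequality splits $Z_t^*-X_t$ into three terms. Uniformly in $t$, the first is at most $Cc\Delta=o_p(\delta)$ in modulus, the second is $O_p(\beta)$ in $L^2(P^*)$, and the third is $O_p(\alpha)$ in $L^1(P^*)$. By Markov's inequality,
\[
\pi:=\max_tP^*(|Z_t^*-X_t|>\delta)=O_p(\beta^2/\delta^2+\alpha/\delta).
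\]

\emph{Step 3: comparison.} If $|Z_t^*-X_t|\le\delta$, then $|G(Z_t^*)-G(X_t)|\le G(X_t+\delta)-G(X_t-\delta)$. Otherwise the difference is at most $2n^{1/p}$. Since $X_t\sim\N(0,\wh\sigma(0))$ and $\wh\sigma(0)\toP1$, Lemma \ref{lm:shift} gives
\begin{equation}\label{eq:diff}
\max_tE^*\{G(Z_t^*)-G(X_t)\}^2\le C\delta\|G\|_p^2+4n^{2/p}\pi .
\end{equation}
The pairs $(Z_t^*,X_t)$ are $m$-dependent. Multiplying \eqref{eq:diff} by $2m+1$ and using (B5), we obtain
\[
E^*\{S_n^*-S(G,X)\}^2=O_p\Big(\eta+\frac{n^{2/p}l^3\beta^2}{\eta^2}+\frac{n^{2/p}l^2\alpha}{\eta}\Big)=o_p(1).
\]
Lemma \ref{lm:gauss} applies to $S(G,X)$ along subsequences, which proves the first part of \eqref{eq:d2}. The second part follows from \eqref{eq:diff} and \eqref{eq:holder}. As in the proof of Theorem \ref{th:LMF}, \eqref{eq:d2} implies \eqref{eq:valid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
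Put $N=\sqrt{2\log n}$, so that $c=\sqrt\theta N$. Fix $\eta\in(0,1/2)$ and $\theta'$ with $\theta(1+\eta)^2<\theta'<1$. In part 1 we also require $\theta'<2/p$. Statements about the data below hold with probability tending to one.

\emph{The series.} For independent $\N(0,1)$ variables $\varepsilon_t$ and $0<\rho<1$, let
\[
Z_t=\tau(\varepsilon_t+2\rho\varepsilon_{t-1}+\rho^2\varepsilon_{t-2}),\qquad\tau=(1+4\rho^2+\rho^4)^{-1/2}>2/5 .
\]
The spectral density is positive, and $0\le\sigma(k)\le2/3$ for $k\ne0$. Also $\varepsilon_t=\sum_{i\ge0}a_iZ_{t-i}$, where $a_i=(i+1)(-\rho)^i/\tau$. Let $M\ge1$ be a constant, specified below. Choose a large odd $j$, and then $\rho$ close to $1$, so that
\[
(|a_j|-1)\,\eta\sqrt\theta\ge3M+8 .
\]
Then choose $J\ge j$ with $\sum_{i>J}|a_i|\le1/2$.

In part 1, fix $q>p$ with $\theta'<2/q$. Let $H$ be smooth with $H'>0$, $H(z)=z$ for $z\le0$, and $H(z)=e^{z^2/(2q)}$ for large $z$. Then $Y_0\in L^p$, $\inf H'>0$, and $F$ has a positive density with bounded derivatives. So WP's conditions on the series hold; their (A6)--(A8) concern only the kernel estimator. In part 2, let $H(z)=z$.

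In both parts $b_l=0$ for $l\ge2$, and $\beta^2=O(n^{-1}\log^4n)$. By Lemma \ref{lm:scores}, $\Delta$ is $O_p$ of a negative power of $n$. The matrix $\wh L-L$ vanishes beyond the diagonal $m$, so $\|\wh L-L\|_{op}\le C(m+1)\Delta\toP0$ by Lemma \ref{lm:chol}. Since $\|L^{-1}\|_{op}\le\lambda^{-1/2}$, (A9) follows.

\emph{Step 1: large residuals.} Let $x=(a_{t-1},\dots,a_0)'$. For $s\le t$ we have $\Cov(Z_s,\varepsilon_t)=\tau I\{s=t\}$. Hence $\Sigma_tx$ differs from $(0,\dots,0,\tau)'$ by at most $C\sum_{i\ge t}|a_i|$ in $\ell^1$. By Theorem \ref{th:Bax} and \eqref{eq:row}, $\sum_{i<t}|(L^{-1})_{t,t-i}-a_i|\to0$ as $t\to\infty$.

For $n/2\le t\le n$, let $\mathcal E_t$ be the event that
\[
(1+\eta)c\le Z_{t-j}\le(1+\eta)c+1\quad\text{and}\quad|Z_{t-i}|\le c\ \text{ for all other }0\le i\le J .
\]
Given the first condition, the second has probability tending to one, because $\frac23(1+\eta)<1$. So $P(\mathcal E_t)=n^{-\theta(1+\eta)^2+o(1)}$. These events are $(J+2)$-dependent, and Chebyshev's inequality shows that at least $2n^{1-\theta'}$ of them occur.

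Now use \eqref{eq:resid}, together with $\max_t(|Z_t|\vee|\xi_t|)\le2N$. On $\mathcal E_t$ we have $w_{t-j}\le-\eta c$, and $w_{t-i}=0$ for the other $i\le J$. Since $a_j<0$,
\[
(L^{-1}w)_t\ge(|a_j|-1)\eta c-2N\ge(3M+6)N .
\]
The entries of the first term of \eqref{eq:resid} are $o_p(1)$ uniformly. Only $O_p(n\beta^2)=O_p(\log^4n)$ entries of $L^{-1}v$ exceed $1$ in modulus. Therefore
\begin{equation}\label{eq:outlier}
P^*\big(\xi_t^*\ge3(M+1)N\big)\ge n^{-\theta'} .
\end{equation}

Write $Z_t^*=\wh L_{tt}\xi_t^*+Z_t^\circ$, where $Z_t^\circ$ is independent of $\xi_t^*$. The prediction variance $L_{tt}^2$ lies in $[\tau^2,1]$, so $1/3\le\wh L_{tt}\le2$. We have $E^*(\xi_t^*)^2\le\|\wh\Sigma_n^{-1}\|_{op}\,\wh\sigma(0)\le C$, and hence also $E^*(Z_t^\circ)^2\le C$ and $E^*(Z_t^*)^2\le C$. In particular $P^*(|Z_t^\circ|\le N)\ge1/2$. With \eqref{eq:outlier}, this gives $P^*(Z_t^*\ge MN)\ge n^{-\theta'}/2$ for every $t$.

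\emph{Step 2: part 1.} Take $M=1$ and put $V_t=Y_t^*+2N$, so that $0\le V_t\le n^{1/p}$. Since $1-\Phi(N)<1/n$, the event $Z_t^*\ge N$ forces $Y_t^*=\max_sY_s$. By $2$-dependence, $\max_sZ_s/N\toP1$, so $\max_sY_s=n^{1/q+o_p(1)}$. As $\theta'<2/q$, there is $\epsilon>0$ with $\min_tE^*V_t^2\ge n^\epsilon$.

By Chebyshev's inequality, some $z=C\sqrt m$ has $P^*(Z_t^*>z)\le1/(16m+8)$ for all $t$. On the event $Z_t^*\le z$,
\[
V_t\le D:=2N+\|\wh H\|_p\{1-\Phi(z)\}^{-1/p}=n^{o(1)},
\]
because $m=o(\log n)$. The Cauchy--Schwarz inequality then gives
\[
(2m+1)(E^*V_t)^2\le2(2m+1)D^2+\tfrac14E^*V_t^2\le\tfrac12E^*V_t^2 .
\]
The $V_t$ are nonnegative and $m$-dependent, so
\[
n\Var^*S_n^*\ge\sum_tE^*V_t^2-(2m+1)\sum_t(E^*V_t)^2\ge\tfrac12\sum_tE^*V_t^2\ge\tfrac12n^{1+\epsilon}.
\]
The middle expression in \eqref{eq:lrv} is $O_p(m^2n^{2/p-1})$, so $(\sigma_\infty^*)^2\toP\infty$ as well.

Furthermore, $\sum_tE^*|V_t-E^*V_t|^3\le n^{1/p}\sum_tE^*V_t^2\le2n^{1+1/p}\Var^*S_n^*$. By Theorem \ref{th:CS}, the CDF of $S_n^*$ is uniformly within $Cm^2n^{1/p-1/2}\to0$ of that of $\N(0,\Var^*S_n^*)$. This variance diverges, while $S_n$ has a fixed centered normal limit. The Kolmogorov distance between the two roots therefore tends to $1/2$.

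\emph{Step 3: part 2.} Take $M\ge1$ with $M^2\ge7s$. Condition on $\xi_1^*,\dots,\xi_{n-1}^*$, and suppose that $|Z_n^\circ|\le N$, which has probability at least $1/2$. With conditional probability at least $1/2$ we have $|\xi_n^*|\le N$. In that case $Z_n^*\le3N$, and $Y_n^*\le n^5$ by \eqref{eq:quant} and the $p$th moment of $K$. With conditional probability at least $n^{-\theta'}$ we have $Z_n^*\ge MN$. In that case $Y_n^*\ge n^{-1/2}n^{M^2/s}-2N\ge n^6$. Only $Y_n^*$ depends on $\xi_n^*$, so
\[
n\Var^*S_n^*\ge E^*\Var^*(Y_n^*\mid\xi_1^*,\dots,\xi_{n-1}^*)\ge\tfrac14n^{-\theta'}(n^6-n^5)^2\ge n^{10}.\qedhere
\]
\end{proof}

\end{document}
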